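\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\obox}{{\sqcup}}
\newcommand{\cube}{{\square}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Thin fillers and the cubical model\\ of identity types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
We give a short, self-contained proof of the following result of Awodey \cite{A}.

\begin{theorem*}
The category of cartesian cubical sets carries an algebraic weak factorization system $(\LL,\RR)$ with these two properties.
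\begin{enumerate}
\item The $\RR$-algebras are exactly the normal uniform Kan fibrations.
\item For every $\RR$-object $A$, the factorization
\[
A\to A^\I\to A\times A
\]
of the diagonal consists of an $\LL$-map followed by an $\RR$-map. The same holds over $\Gamma$ for every $\RR$-map $A\to\Gamma$.
\end{enumerate}
\end{theorem*}

\noindent
Part 2 allows identity types to be interpreted as path objects. Part 1 ensures that the types of this interpretation are those of \cite{A}.

Most of the work in \cite{A} goes into the factorization system. Box filling is encoded by a pointed endofunctor, Kelly's free monad construction \cite{Kelly} is applied, and the process is repeated to impose normality; the comonad comes from Garner's theory \cite{Garner}. Later versions of that theory \cite{BG,CS} still have two stages: a free monad, and then a recognition theorem that obtains the comonad from the composition of algebras.

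The proof below needs neither stage. We call the chosen fillers \emph{thin}, so that every open box has a \emph{unique} thin filler. One sequential colimit then gives a factorization with unique thin diagonals. The monad, the comonad and all their laws follow from this uniqueness, as they would for an orthogonal factorization system. This reduction is our contribution. The two fillings applied to the path object at the end are Awodey's, and the other borrowed ideas are credited where they occur. No cited result is used in the proof.

\section{The basic definitions}

We write $(u,v):f\to g$ for a commutative square $gu=vf$. A \emph{functorial factorization} writes each map $f:X\to Y$ as a composite
\[
X\xrightarrow{\ \LL f\ }Ef\xrightarrow{\ \RR f\ }Y,
\]
and assigns functorially to each square $(u,v):f\to g$ a map $E(u,v):Ef\to Eg$ with
\begin{equation}\label{eq:E}
E(u,v)\circ\LL f=\LL g\circ u,\qquad \RR g\circ E(u,v)=v\circ\RR f.
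\end{equation}
Thus $\LL(u,v)=(u,E(u,v))$ and $\RR(u,v)=(E(u,v),v)$ define endofunctors of the arrow category.

\begin{definition}[\cite{GT}]
An \emph{algebraic weak factorization system} (AWFS) is a functorial factorization with maps $\mu_f:E\RR f\to Ef$ and $\nu_f:Ef\to E\LL f$ such that:
\begin{enumerate}
\item $\RR$ is a monad with unit $(\LL f,1)$ and multiplication $(\mu_f,1)$;
\item $\LL$ is a comonad with counit $(1,\RR f)$ and comultiplication $(1,\nu_f)$.
\end{enumerate}
\end{definition}

The definition in \cite{Garner} adds a distributive law, which amounts to one more equation. It is not required in \cite{A}, but we shall obtain it as well.

An $\RR$-algebra structure on $f$ is a map $\xi:Ef\to X$ with
\[
\xi\circ\LL f=1,\qquad f\xi=\RR f,\qquad \xi\mu_f=\xi E(\xi,1).
\]
As in \cite{A}, the \emph{$\LL$-maps} and \emph{$\RR$-maps} are the retracts of $\LL$-coalgebras and of $\RR$-algebras, and $A$ is an \emph{$\RR$-object} if $A\to1$ is an $\RR$-map. In particular, $f$ is an $\LL$-map whenever the square $(\LL f,1):f\to\RR f$ has a diagonal filler, since such a filler makes $f$ a retract of the cofree coalgebra $\LL f$.

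\section{Cubical sets}

Let $\cSet$ be the category of presheaves on the free finite-product category on an object with two points. That object represents the interval $0,1:1\rightrightarrows\I$. The representables are the powers $\I^k$, and a \emph{$k$-cube} of $X$ is a map $\I^k\to X$. We write $\partial\I^n$ for the union of the $2n$ faces of $\I^n$.

\subsection{Box filling}

A \emph{shape} is a triple $\sigma=(k,n,\epsilon)$ with $k,n\geq0$ and $\epsilon\in\{0,1\}$. It determines an open box in a cube,
\[
\obox_\sigma=\I^k\times\bigl(\partial\I^n\times\I\ \cup\ \I^n\times\{\epsilon\}\bigr)
\ \subseteq\ \I^k\times\I^n\times\I=\cube_\sigma .
\]
The first $k$ coordinates are parameters, and the box is open in the last coordinate. A \emph{$\sigma$-cube} of $X$ is a map $x:\cube_\sigma\to X$, always considered together with its shape. We call $x$ \emph{degenerate} if it is independent of the last coordinate. Its \emph{reindexing} along $\alpha:\I^j\to\I^k$ is the cube $x(\alpha\times1)$, of shape $(j,n,\epsilon)$.

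A \emph{problem} $(b,c)$ of shape $\sigma$ for $f:X\to Y$ is a commutative square
\[
\xymatrix{
\obox_\sigma\ar[d]\ar[r]^b & X\ar[d]^f\\
\cube_\sigma\ar[r]_c\ar@{..>}[ru] & Y,
}
\]
and a \emph{filler} is a diagonal making both triangles commute. Each $\sigma$-cube $x$ fills exactly one problem of shape $\sigma$, namely $(x|_{\obox_\sigma},fx)$.

\begin{definition}[\cite{A}, cf.~\cite{BCH}]
A \emph{normal uniform Kan fibration} is a map $f$ with a chosen filler $\phi(b,c)$ for every problem, subject to two conditions.
\begin{enumerate}
\item Uniformity: $\phi(b,c)(\alpha\times1)=\phi\bigl(b(\alpha\times1),c(\alpha\times1)\bigr)$.
\item Normality: $\phi(x|_{\obox_\sigma},fx)=x$ for every degenerate $\sigma$-cube $x$.
\end{enumerate}
\end{definition}

In \cite{A} the coordinates are ordered differently, and $k\geq1$. The latter makes no difference: $\I^0$ is a retract of $\I$, so the structure extends uniquely to $k=0$.

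\begin{lemma}\label{lem:retract}
Let $(i,i'):f\to g$ and $(q,q'):g\to f$ exhibit $f$ as a retract of a normal uniform Kan fibration $g$. Then $\phi(b,c):=q\,\phi(ib,i'c)$ makes $f$ a normal uniform Kan fibration.
\end{lemma}

\begin{proof}
This cube restricts to $qib=b$ and lies over $q'i'c=c$. The formula commutes with reindexing. If $x$ is degenerate then so is $ix$, and the formula returns $qix=x$.
\end{proof}

\subsection{Thin cubes}

We now replace the operation $\phi$ by its set of values.

\begin{definition}
A \emph{marking} of $X$ is a set of $\sigma$-cubes for each shape $\sigma$, called the \emph{thin} cubes, such that degenerate cubes are thin and reindexings of thin cubes are thin. A map of marked cubical sets is \emph{thin} if it takes thin cubes to thin cubes.

A \emph{fibration} is a map $f:X\to Y$, together with a marking of $X$, such that every problem for $f$ has exactly one thin filler.
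\end{definition}

Only the domain of a fibration is marked. The idea of unique thin fillers comes from the T-complexes of Dakin \cite{Dakin} and their cubical version \cite{BH}. Here thinness depends on the shape, and there is no axiom about the faces of a thin cube.

\begin{lemma}\label{lem:thin}
Fibrations are the same as normal uniform Kan fibrations, the thin cubes being the chosen fillers. In a square $(u,v):f\to g$ between fibrations, $u$ is thin if and only if $u\,\phi(b,c)=\phi(ub,vc)$ for all problems $(b,c)$.
\end{lemma}

\begin{proof}
Each cube fills just one problem of its shape. So a choice of fillers is the same as a set of cubes containing exactly one filler of each problem. Normality says that this set contains the degenerate cubes, and uniformity says that it is closed under reindexing. The last claim holds because $u\,\phi(b,c)$ fills $(ub,vc)$.
\end{proof}

\section{The AWFS of thin fillers}

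\subsection{Factorization}

Everything in this section rests on the following proposition.

\begin{proposition}\label{prop:fact}
Every map $f:X\to Y$ factors as $\RR f\circ\LL f$, where $\RR f:Ef\to Y$ is a fibration, in such a way that every commutative square
\[
\xymatrix{
X\ar[d]_{\LL f}\ar[r]^u & Z\ar[d]^g\\
Ef\ar[r]_v\ar@{..>}[ru]^d & W
}
\]
with $g$ a fibration has exactly one thin diagonal filler $d$.
\end{proposition}

\begin{proof}
We build a sequence $X_0\to X_1\to\cdots$ of marked cubical sets and thin maps over $Y$. Let $X_0$ be $X$, with only the degenerate cubes thin. To form $X_{m+1}$, adjoin to $X_m$ a $\sigma$-cube $x_{b,c}$ for every problem $(b,c)$ for $X_m\to Y$, of every shape $\sigma$, subject to the relations
\begin{equation}\label{eq:rel}
x_{b,c}|_{\obox_\sigma}=b,\qquad
x_{b,c}=x\quad\text{for each thin filler $x$ of $(b,c)$ in $X_m$.}
\end{equation}
This is a colimit in $\cSet$, and it maps to $Y$ by $x_{b,c}\mapsto c$. Give it the least marking that contains all the $x_{b,c}$. The map $X_m\to X_{m+1}$ is thin, because each thin cube is identified with some $x_{b,c}$. Let $Ef$ be the colimit of the sequence, marked by the images of the thin cubes of the $X_m$, and let $\LL f:X\to Ef$ and $\RR f:Ef\to Y$ be the induced maps.

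We check that $\RR f$ is a fibration. A map out of $\obox_\sigma$ consists of finitely many cubes, its faces, satisfying finitely many equations. Hence any problem for $\RR f$ comes from some stage $X_m$, and it has a thin filler in $X_{m+1}$. For the same reason, two thin fillers of one problem come from thin fillers of one problem at some stage. They are identified at the next stage by \eqref{eq:rel}.

Now take a square as in the statement, and let $v_m:X_m\to W$ be the restriction of $v$. A thin diagonal is a compatible sequence of thin maps $d_m:X_m\to Z$ with $d_0=u$ and $gd_m=v_m$. The map $u$ is thin on $X_0$, since it preserves degenerate cubes. Given $d_m$, we are forced to put
\[
d_{m+1}x_{b,c}=\phi(d_mb,\ v_{m+1}x_{b,c}).
\]
This respects the first relation in \eqref{eq:rel}. It also respects the second: if $x$ is a thin filler of $(b,c)$, then $d_mx$ is thin, restricts to $d_mb$, and lies over $v_mx=v_{m+1}x_{b,c}$, so it equals the right-hand side. We thus obtain a map $d_{m+1}$ over $v_{m+1}$ extending $d_m$. It is thin, because the cubes that it takes to thin cubes form a marking containing the $x_{b,c}$.
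\end{proof}

\begin{remark}
This is the small object argument in its form for unique lifting \cite{Bousfield}, carried out among marked objects. Uniformity and normality need no separate treatment, since they are part of the definition of a marking. For an explicit construction of free algebraic Kan complexes, without these two conditions, see \cite{Nikolaus}.
\end{remark}

\subsection{The monad and the comonad}

We now follow the usual proof that an orthogonal factorization system is algebraic (cf.~\cite{GT}).

\begin{theorem}\label{thm:awfs}
The factorization of Proposition \ref{prop:fact} underlies an AWFS.
\end{theorem}

\begin{proof}
Define $E(u,v)$, $\mu_f$ and $\nu_f$ to be the thin diagonals of the squares
\[
\xymatrix@C=3em@R=2.6em{
X\ar[d]_{\LL f}\ar[r]^{\LL g\circ u} & Eg\ar[d]^{\RR g}\\
Ef\ar[r]_{v\circ\RR f}\ar@{..>}[ru] & W
}
\quad
\xymatrix@C=3em@R=2.6em{
Ef\ar[d]_{\LL\RR f}\ar[r]^{1} & Ef\ar[d]^{\RR f}\\
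E\RR f\ar[r]_{\RR\RR f}\ar@{..>}[ru] & Y
}
\quad
\xymatrix@C=3em@R=2.6em{
X\ar[d]_{\LL f}\ar[r]^{\LL\LL f} & E\LL f\ar[d]^{\RR\LL f}\\
Ef\ar[r]_{1}\ar@{..>}[ru] & Ef
}
\]
where $(u,v)$ is a square from $f:X\to Y$ to any map $g:Z\to W$. The triangles give \eqref{eq:E}. They also show that $(\mu_f,1)$ and $(1,\nu_f)$ are squares, and they give the unit law $\mu_f\circ\LL\RR f=1$ and the counit law $\RR\LL f\circ\nu_f=1$.

Each remaining axiom equates two maps $Ef_0\to Ef_1$, for suitable $f_0$ and $f_1$. Both are composites of thin maps, and hence thin. By uniqueness, it is enough that they agree after composition with $\LL f_0$ and after composition with $\RR f_1$. The table lists the axioms and the common values of these composites, which are read off from the triangles above. In the second row, $(u',v'):g\to g'$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{axiom} & (-)\circ\LL f_0 & \RR f_1\circ(-)\\ \hline
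E(1,1)=1 & \LL f & \RR f\\
E(u',v')E(u,v)=E(u'u,v'v) & \LL g'\circ u'u & v'v\circ\RR f\\ \hline
\mu_gE(E(u,v),v)=E(u,v)\mu_f & E(u,v) & v\circ\RR\RR f\\
\mu_fE(\LL f,1)=1 & \LL f & \RR f\\
\mu_fE(\mu_f,1)=\mu_f\mu_{\RR f} & \mu_f & \RR\RR\RR f\\ \hline
E(u,E(u,v))\nu_f=\nu_gE(u,v) & \LL\LL g\circ u & E(u,v)\\
E(1,\RR f)\nu_f=1 & \LL f & \RR f\\
E(1,\nu_f)\nu_f=\nu_{\LL f}\nu_f & \LL\LL\LL f & \nu_f\\ \hline
\mu_{\LL f}E(\nu_f,\mu_f)\nu_{\RR f}=\nu_f\mu_f & \nu_f & \mu_f
\end{array}
\]
The four blocks are functoriality, the monad, the comonad, and the distributive law.
\end{proof}

\subsection{The algebras}

\begin{proposition}\label{prop:alg}
The $\RR$-algebra structures on $f:X\to Y$ correspond bijectively to the markings of $X$ that make $f$ a fibration. Algebra morphisms correspond to squares $(u,v)$ with $u$ thin.
\end{proposition}

\begin{proof}
Given a fibration $f$, let $\xi:Ef\to X$ be the thin diagonal of the square $(1,\RR f):\LL f\to f$. The maps $\xi\mu_f$ and $\xi E(\xi,1)$ are thin, restrict to $\xi$ along $\LL\RR f$, and lie over $\RR\RR f$. So they are equal, and $\xi$ is an algebra structure.

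Conversely, let $\xi$ be an algebra structure. We must show that exactly one fibration structure on $f$ makes $\xi$ thin. By Lemma \ref{lem:thin}, any such structure satisfies
\begin{equation}\label{eq:phi}
\phi(b,c)=\xi\,\phi(\LL f\circ b,\,c).
\end{equation}
Since $\xi$ makes $f$ a retract of $\RR f$, this formula does define a fibration structure, by Lemma \ref{lem:retract}. To see that $\xi$ is thin, take a problem $(b,c)$ for $\RR f$, and put $e=\phi(\LL\RR f\circ b,c)$ in $E\RR f$. As $\mu_f$ and $E(\xi,1)$ are thin,
\[
\xi\,\phi(b,c)=\xi\mu_fe=\xi E(\xi,1)e=\xi\,\phi(\LL f\circ\xi b,\,c)=\phi(\xi b,c).
\]

Finally, let $(u,v):(f,\xi)\to(g,\xi')$ be a square between algebras. The maps $u\xi$ and $\xi'E(u,v)$ both restrict to $u$ and lie over $v\circ\RR f$, and the second is thin. So they are equal exactly when $u\xi$ is thin. By \eqref{eq:phi}, the thin cubes of $X$ are the images under $\xi$ of thin cubes, so this happens exactly when $u$ is thin.
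\end{proof}

\section{Path objects}

Fix a fibration $f:A\to\Gamma$. Its path object is $P=\Gamma\times_{\Gamma^\I}A^\I$, which is $A^\I$ when $\Gamma=1$. A map $T\to P$ is thus a map $a:T\times\I\to A$ such that $fa$ is independent of the $\I$-coordinate. Constant paths and endpoints give the factorization
\[
A\xrightarrow{\ r\ }P\xrightarrow{\ p\ }A\times_\Gamma A
\]
of the diagonal. The next two arguments are those of \cite{A}, stated with thin cubes. See \cite{AH} for a version in natural models, and \cite{GL} for related work on normal fibrations.

\begin{lemma}\label{lem:p}
The map $p$ is a fibration.
\end{lemma}

\begin{proof}
For $\sigma=(k,n,\epsilon)$ put $\sigma'=(k,n+1,\epsilon)$. Taking the path coordinate as the extra middle coordinate, we have
\[
\cube_{\sigma'}\cong\cube_\sigma\times\I,\qquad
\obox_{\sigma'}\cong\obox_\sigma\times\I\ \cup\ \cube_\sigma\times\partial\I .
\]
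Call a $\sigma$-cube of $P$ thin if its transpose is a thin $\sigma'$-cube of $A$. This is a marking, since transposition preserves degeneracy and commutes with reindexing.

A problem $(b,(c_0,c_1))$ for $p$ gives a problem of shape $\sigma'$ for $f$. Its box is the transpose of $b$ together with the two faces $c_0,c_1$. Its base is $fc_0=fc_1$, extended constantly along the path coordinate. Transposition is a bijection between the fillers of these two problems, so the first has exactly one thin filler.
\end{proof}

\begin{proposition}\label{prop:r}
For every fibration $g:Z\to W$, every square $(u,v):r\to g$ has a diagonal filler $j=j(u,v):P\to Z$.
\end{proposition}

\begin{proof}
Let $a$ be a $k$-cube of $P$. We write it as a path $a(t)$ in $A$, suppressing the parameters in $\I^k$. Let $h_a(s,t)$ be the thin filler of shape $(k,1,0)$, over the constant base $fa(0)$, of the box given by
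\[
h_a(0,t)=a(0),\qquad h_a(s,0)=a(0),\qquad h_a(1,t)=a(t).
\]
With $s$ horizontal and $t$ vertical, this is the square
\[
\xymatrix{
a(0)\ar@{..}[r]\ar@{}[rd]|{h_a} & a(1)\\
a(0)\ar@{=}[u]\ar@{=}[r] & a(0).\ar[u]_a
}
\]
Then $\gamma_a(s)=h_a(s,-)$ is a path in $P$ from $r(a(0))$ to $a$. The path $v\gamma_a$ starts at $gu(a(0))$, so we can take the thin filler of shape $(k,0,0)$,
\[
\ell_a=\phi\bigl(u(a(0)),\,v\gamma_a\bigr),\qquad\text{and put}\qquad j(a)=\ell_a(1).
\]
Both fillers commute with reindexing, so $j$ is a map of cubical sets. We have $gj(a)=v\gamma_a(1)=v(a)$.

Suppose that $a=r(x)$. The square constant at $x$ is a degenerate filler of the first problem, so it is $h_a$. Hence $v\gamma_a$ is constant at $gu(x)$. The path constant at $u(x)$ is then a degenerate filler of the second problem, so it is $\ell_a$. Thus $jr=u$.
\end{proof}

\begin{proof}[Proof of the main theorem]
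Theorem \ref{thm:awfs} gives the AWFS. Part 1 is Proposition \ref{prop:alg} together with Lemma \ref{lem:thin}. For part 2, let $A\to\Gamma$ be an $\RR$-map. It is a retract of a fibration, so Lemma \ref{lem:retract} makes it a fibration. By Lemma \ref{lem:p}, $p$ is an $\RR$-algebra. By Proposition \ref{prop:r}, the square $(\LL r,1):r\to\RR r$ has a diagonal filler, so $r$ is an $\LL$-map.
\end{proof}

\section{An application: Coherence}

In the interpretation of type theory, $p$ is the identity type, $r$ is reflexivity, and $j$ is the eliminator. The equation $jr=u$ is the computation rule. Thin maps also account for the compatibility of these data with substitution.

\begin{proposition}\label{prop:coh}
Let $(m,m'):f'\to f$ and $(w,w'):g\to g'$ be squares between fibrations, with $m$ and $w$ thin, and let $\bar m:P'\to P$ be the induced map of path objects. For every square $(u,v):r\to g$,
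\[
w\circ j(u,v)\circ\bar m=j(wum,\,w'v\bar m).
\]
\end{proposition}

\begin{proof}
Let $a$ be a cube of $P'$. Since $m$ is thin, $mh_a=h_{\bar ma}$, and so $\bar m\gamma_a=\gamma_{\bar ma}$. Since $w$ is thin, it takes the path $\ell_{\bar ma}$ for $(u,v)$ to the path $\ell_a$ for $(wum,w'v\bar m)$. Now evaluate at $1$.
\end{proof}

Substitution is a special case. The pullback of a fibration $A\to\Gamma$ along $\Delta\to\Gamma$ is a fibration, if we call a cube thin when its projection to $A$ is thin. The projection is then a thin map. The factorization $(r,p)$ pulls back to the corresponding factorization over $\Delta$, and Proposition \ref{prop:coh} shows that $j$ is preserved too. There remains only the usual task of making pullback strictly functorial, for which we refer, as does \cite{A}, to \cite{LW}.

\end{document}
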